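\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bzero}{{\bf 0}}

\begin{document}

\title{Nonuniqueness and large time limits for a \\ doubly nonlinear parabolic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

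\begin{abstract}
The system $|\bv_t|^{p-2}\bv_t=\Div(|D\bv|^{p-2}D\bv)$ is the gradient flow of the $p$-Dirichlet energy in $L^p$. We prove that its initial value problem is ill posed for every $p\neq 2$ and in every space dimension, as soon as $\bv$ has two components. For each $K$, a dense set of $C^K$ initial data gives rise to a continuum of weak solutions, and no selection of solutions depends continuously on the data. The cause is the linear instability of certain rotating self-similar solutions. We also prove a conjecture of Hynd: after rescaling by the optimal exponential rate, every weak solution converges to a single $p$-ground state or to zero.
\end{abstract}

\section{Introduction}
The subject of this article is the system of PDE
\begin{equation}\label{PDE}
|\bv_t|^{p-2}\bv_t=\Div(|D\bv|^{p-2}D\bv)
\end{equation}
for mappings $\bv:\Omega\times(0,\infty)\to\R^m$. Here $\Omega\subset\R^n$ is a smooth bounded domain, $1<p<\infty$, and $|\cdot|$ is the Euclidean norm of a vector or matrix. This is the homogeneous model for the {\it doubly nonlinear evolutions} $D\psi(\bv_t)=\Div DF(D\bv)$ with $\psi$ and $F$ convex. Its solutions are the curves of maximal slope, in the sense of \cite{AGS}, of the strictly convex energy $\frac1p\int_\Omega|D\bu|^pdx$ in $L^p(\Omega;\R^m)$.

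\par We prove two theorems about the initial value problem
\begin{equation}\label{IVP}
\begin{cases}
|\bv_t|^{p-2}\bv_t=\Div(|D\bv|^{p-2}D\bv), &\quad \Omega\times(0,\infty)\\
\hspace{.51in}\bv=\bzero, &\quad \partial\Omega\times[0,\infty)\\
\hspace{.51in}\bv=\bg, &\quad \Omega\times\{0\}.
\end{cases}
\end{equation}
As in \cite{Hynd}, a {\it weak solution} satisfies $\bv\in L^\infty([0,T];W^{1,p}_0(\Omega;\R^m))$ and $\bv_t\in L^p(\Omega\times(0,T);\R^m)$ for each $T$, solves \eqref{PDE} in the sense of distributions, and has $\bv(\cdot,0)=\bg$.

\par Weak solutions of doubly nonlinear evolutions exist in great generality, and they are unique if one of $D\psi$, $DF$ is linear and the convexity is strict \cite{Colli,CV}. Hynd \cite{Hynd} asked what happens when both are nonlinear. For scalar equations with $p\ge2$ and continuous data, he showed that a viscosity solution can be singled out among the weak solutions. For systems the question was left open; the more general question of well-posedness for convex gradient flows outside of Hilbert space is recorded as open in \cite{Shimoyama}. Our first theorem gives a negative answer for the model system itself, at every exponent for which it is nonlinear.

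\begin{thm}\label{MainThm}
Assume $n\ge1$, $m\ge2$, $p\in(1,\infty)\setminus\{2\}$ and $K\in\N$. Each $\bh\in C^\infty_c(\Omega;\R^m)$ is a limit in the $C^K$ norm of mappings $\bg\in C^K_c(\Omega;\R^m)$ with the following properties.
\par (i) Problem \eqref{IVP} has weak solutions $\bv^A$, $A\in[0,1]$, no two of which agree on any time interval $(0,T)$.
\par (ii) Any rule that assigns a weak solution to each initial mapping in $C^K_c(\Omega;\R^m)$ is discontinuous at $\bg$, even as a map from $C^K$ into the distributions on $\Omega\times(0,T)$.
\end{thm}

\noindent There is no forcing term, and each $\bv^A$ satisfies the energy identity with equality. By $(ii)$, no admissibility condition can make \eqref{IVP} well posed, so scalar viscosity solutions have no stable counterpart for systems. The mapping $\bg$ depends on $K$; we do not know whether it can be taken in $C^\infty$. The construction needs two components and says nothing about $m=1$.

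\par We follow the strategy of Jia and \v{S}ver\'ak \cite{JS}, in which nonuniqueness is derived from an unstable self-similar solution. It has been carried out for the forced Navier--Stokes equations \cite{ABC} and for semilinear heat equations with singular data \cite{GHLL}, among other problems. Since \eqref{PDE} is homogeneous, it has self-similar solutions of every degree. Ours emanate from the planar spirals $x\mapsto V_\pm|x|^{\gamma+i/\epsilon}$, with $\gamma$ as large as we like and $\epsilon$ small.

\par The main work is to prove instability. A rapidly rotating profile is locally close to a complex exponential. A topological argument shows that the dispersion relation of one of these exponentials has a branch point in the right half plane. We then place a sharp transition layer in the profile at the corresponding location, which converts the branch point into eigenvalues. This step is guided by the theory of absolute instability \cite{CRS,HS,SS}, although the proof does not rely on it. To pass to the nonlinear problem we use high order approximate solutions, as introduced by Grenier \cite{Grenier}, and a relative energy estimate in the spirit of Dafermos \cite{Dafermos}.

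\par Our second theorem concerns large times. Let $\Lambda$ be the first Dirichlet eigenvalue of the scalar $p$-Laplacian on $\Omega$, let $\phi>0$ be a corresponding eigenfunction, and set $\Upsilon:=\Lambda^{1/(p-1)}$. It is known that $\Lambda$ is also the least value of $\int_\Omega|D\bu|^pdx/\int_\Omega|\bu|^pdx$ on $W^{1,p}_0(\Omega;\R^m)\setminus\{\bzero\}$. The minimizers, or {\it $p$-ground states}, are the mappings $z\phi$ with $z\in\R^m\setminus\{0\}$; see \cite{HKL} for this result of Brock and Man\'asevich.

\begin{thm}\label{LimitThm}
Assume $n,m\ge1$, $p\in(1,\infty)$ and $\bg\in W^{1,p}_0(\Omega;\R^m)$. For each weak solution $\bv$ of \eqref{IVP} there is $z\in\R^m$ such that
$$
\lim_{t\to\infty}e^{\Upsilon t}\bv(\cdot,t)=z\phi\quad\text{in } W^{1,p}_0(\Omega;\R^m).
$$
\end{thm}

\noindent This was conjectured in section 5 of \cite{Hynd}, where convergence along subsequences is proved. The case $m=1$ is due to Hynd and Lindgren \cite{HL}. Their argument, like its abstract version \cite{HL2}, uses that the ground states form a line. For $m\ge2$ one also has to exclude a slow rotation of $z$.

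\par The self-similar solutions are constructed in section \ref{SSSect} and shown to be unstable in section \ref{InstSect}. Theorem \ref{MainThm} is proved in section \ref{NUSect}. Section \ref{LongSect} contains the proof of Theorem \ref{LimitThm} and does not depend on sections \ref{SSSect} and \ref{InstSect}. Throughout, we write
$$
J(z):=|z|^{p-2}z,\qquad k:=p-1,\qquad q:=p/k,\qquad \langle y\rangle:=1+|y|,
$$
and $X\simeq Y$ means $C^{-1}Y\le X\le CY$. We assume $p\neq2$ until section \ref{LongSect}.

\section{Self-similar solutions}\label{SSSect}
Here $n=1$ and $m=2$. We identify $\R^2$ with $\C$ and write $[z]$ for the real $2\times2$ matrix of multiplication by $z$. Set
$$
P:=DJ(1)=\diag(k,1),\qquad Z(u):=P^{-1}J(u).
$$
Differentiating $J(zz')=J(z)J(z')$ at $z'=1$ gives
\begin{equation}\label{DJ}
DJ(z)[z]=[J(z)]P,\quad z\neq0.
\end{equation}
Fix $\gamma>0$. For $\epsilon>0$ we put $\omega:=i+\epsilon\gamma$ and introduce the variables
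\begin{equation}\label{SimVar}
t=\frac{e^{q\epsilon s}}{q\epsilon},\qquad y=xe^{-\epsilon s},\qquad c=\epsilon y .
\end{equation}
Then $\partial_t=(q\epsilon t)^{-1}(\partial_s-c\partial_y)$, and $v=e^{\omega s}V(y,s)$ solves $J(v_t)=J(v_x)_x$ if and only if
\begin{equation}\label{SimEq}
J(V_s+\omega V-cV_y)=J(V_y)_y.
\end{equation}

\par Stationary solutions of \eqref{SimEq} come from a planar ODE. Let $c_0\neq0$ and $y_0:=c_0/\epsilon$, and suppose $u:\R\to\C\setminus\{0\}$ solves
\begin{equation}\label{ODE}
u'=\omega-\epsilon-(u+c)Z(u),\qquad u(y_0)=-c_0.
\end{equation}
The function $V:=\omega^{-1}(u+c)\exp\int_{y_0}^yZ(u)$ satisfies
\begin{equation}\label{Profile}
V'=\exp\int^y_{y_0}Z(u),\qquad V''=Z(u)V',\qquad \omega V-cV'=uV'.
\end{equation}
By \eqref{DJ}, $J(V')'=J(V')J(u)$, and so $V$ solves \eqref{SimEq}. Note that neither $v_x$ nor $v_t$ vanishes for $t>0$.

\subsection{The frozen equation}
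For small $\epsilon$, equation \eqref{ODE} is locally close to
\begin{equation}\label{Frozen}
u'=f(u,c):=i-(u+c)Z(u)
\end{equation}
with $c\in\R$ constant. Given $u\neq0$ and $c$, we use the notation
$$
\zeta=a+ib:=Z(u),\quad \mu:=|u|^{p-2},\quad M:=DZ(u),\quad G:=[\zeta]+M[u+c].
$$
Thus $J(u)=ka+ib$. From $PM=DJ(u)=\mu(I+(k-1)u\otimes u/|u|^2)$ we find
\begin{equation}\label{Minv}
\det M=\mu^2,\qquad \tr M=(2+\theta)\mu,\qquad \theta:=\frac{(k-1)^2b^2}{k(k^2a^2+b^2)}.
\end{equation}
Matrix multiplication gives $P[\zeta]+[J(u)]P=paP+pb[i]$. Hence, by \eqref{DJ},
$$
G=paI+cM+pbP^{-1}[i].
$$
Choose a real matrix $T$ with $\det T>0$, $T^tPT=I$ and $T^tPMT$ diagonal. Then
\begin{equation}\label{Normal}
T^{-1}MT=\diag(\alpha_1,\alpha_2),\qquad T^{-1}GT=\diag(\beta_1,\beta_2)+\kappa[i],
\end{equation}
where $\alpha_j>0$, $\beta_j:=pa+c\alpha_j$ and $\kappa:=pb/\sqrt k$. We call a zero of a vector field a {\it sink} if all eigenvalues of the linearization have negative real part.

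\begin{lem}\label{EquilLem}
For each $c\in\R$, $f(\cdot,c)$ has exactly one zero $u^+(c)$ in the open first quadrant. It is a sink and depends smoothly on $c$, and $c^{1/k}u^+(c)\to i$ as $c\to\infty$. At $u=u^+(c)$, the ratio $\tau:=b^2/a^2$ increases from $0$ to $\infty$ as $c$ traverses $\R$, and
\begin{equation}\label{Betas}
c\mu=a(\tau-k),\quad \frac{\beta_1+\beta_2}{a}=2(1+\tau)+(\tau-k)\theta,\quad \frac{\beta_1\beta_2}{a^2}=(1+\tau)^2+p(\tau-k)\theta.
\end{equation}
\end{lem}

\begin{proof}
As $u=(ka+ib)/\mu$, the equation $f=0$ with $a,b>0$ is equivalent to $c\mu=a(\tau-k)$ and $ab(1+\tau)=\mu$. Together with \eqref{Minv}, this gives \eqref{Betas}. Since $\mu=(k^2a^2+b^2)^{(k-1)/2k}$, the solutions form the smooth curve
$$
b^q=\frac{\sqrt\tau}{1+\tau}\left(1+\frac{k^2}{\tau}\right)^{\frac{k-1}{2k}},\qquad a=\frac b{\sqrt\tau},\qquad c=\frac{\tau-k}{b(1+\tau)},\qquad \tau>0.
$$
Here $b\to0$ at both ends. So $c\to-\infty$ as $\tau\to0$, while $c\to\infty$ and $u\to0$ as $\tau\to\infty$. In the latter limit $Z(c^{1/k}u)=cZ(u)\to i=Z(i)$, and thus $c^{1/k}u\to i$.

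\par Next, $D_uf=-[u+c]G[u+c]^{-1}$. Observe that $k\theta\le\tau$ if $k>1$, and $k\theta\le(1-k)^2$ if $k<1$. In both cases $k\theta<1+\tau$ and $pk\theta<1+p^2\tau/k$. By \eqref{Betas}, both $\tr G=\beta_1+\beta_2$ and $\det G=\beta_1\beta_2+a^2p^2\tau/k$ are positive, so each zero is a sink. Finally, $D_uf\,u_\tau=c_\tau\zeta$ and $u_\tau\neq0$ along the curve. Therefore $c_\tau\neq0$, and $\tau\mapsto c$ is an increasing diffeomorphism onto $\R$.
\end{proof}

Equations \eqref{ODE} and \eqref{Frozen} are invariant under $(y,u,c)\mapsto(-y,-u,-c)$. Accordingly we set $u^-(c):=-u^+(-c)$.

\begin{lem}\label{LayerLem}
Assume $c\neq0$. The solution of \eqref{Frozen} with $u(0)=-c$ exists on $\R$, does not vanish, and tends to $u^\pm(c)$ as $y\to\pm\infty$.
\end{lem}

\begin{proof}
1. By symmetry it suffices to consider $y>0$. With $u=u_1+iu_2$ and $z:=u_1+c$,
$$
u_1'=\mu\left(u_2^2-zu_1/k\right),\qquad u_2'=1-\mu u_2\left(z+u_1/k\right).
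$$
On bounded sets, $u_2'\to1$ uniformly as $u_2\to0$. So $u_2$ becomes positive at once, and then stays away from $0$ as long as $u$ is bounded. Regarding the first equation as a linear equation for $z$, we also get $z>0$.

\par Let $\chi:=2/\sqrt k$ and let $H$ be large. On the half line $u_2=\chi u_1+H$, $z\ge0$, we have $u_2\ge\chi(|u_1|+|c|)$, and hence
$$
(u_2-\chi u_1)'\le 1+C\mu u_2-\tfrac34\chi\mu u_2^2<0.
$$
Thus $u_2\le\chi u_1+H$ along the orbit. In particular $u_1\simeq|u|$ whenever $|u|$ is large, and then
$$
\tfrac12\left(|u+c|^2\right)'=u_2-|u+c|^2\mu u_1/k<0.
$$
So the orbit is bounded. For $y\ge 1$, $u_1'$ has a positive lower bound near $\{zu_1\le0\}$. The orbit therefore enters and remains in a compact subset of the quadrant ${\cal O}:=\{u_1>0,\ z>0,\ u_2>0\}$.

\par 2. There are no periodic orbits in ${\cal O}$, by Dulac's criterion. Indeed, if $p>2$,
$$
\Div(f/\mu)=-(z+u_1)/k+(2-p)|u|^{-p}u_2-(z+u_1/k)<0.
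$$
If $p<2$, we use $a=\mu u_1/k$, $c>-u_1$ and $2+\theta\le k+1/k$ to get
$$
-\Div f=2pa+c\mu(2+\theta)\ge\mu u_1(2+1/k-k)>0.
$$
By the Poincar\'e--Bendixson theorem, the limit set of the orbit contains a zero of $f$. This zero is the sink $u^+(c)$, so the orbit converges to it.
\end{proof}

\subsection{The profiles}
We will use the following form of Tikhonov's theorem on slowly varying systems twice.

\begin{lem}\label{Tikhonov}
Let $F(\cdot,c)$, $c'\le c\le c''$, be a smooth family of vector fields on a Riemannian manifold, with a continuous curve of sinks $X^*(c)$. Let ${\cal K}$ be a compact subset of the basin of $X^*(c')$. For each $\delta>0$ there are $L,\delta'>0$ with the following property. If $\epsilon<\delta'$, $X(c'/\epsilon)\in{\cal K}$, and $|X'-F(X,\epsilon y)|\le\delta'$ on $[c'/\epsilon,y_1]$ for some $y_1\le c''/\epsilon$, then $X(y)$ is within $\delta$ of $X^*(\epsilon y)$ for $c'/\epsilon+L\le y\le y_1$.
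\end{lem}

\begin{proof}
By compactness, there is a time $L_0$ in which the flow of each $F(\cdot,c)$ maps every sufficiently small ball about $X^*(c)$ into the concentric ball of half the radius. The flow of $F(\cdot,c')$ carries ${\cal K}$ into such a ball in some time $L$. Now apply continuous dependence on the first interval of length $L$, and then on successive intervals of length $L_0$.
\end{proof}

\begin{prop}\label{ProfileProp}
Fix $\gamma>0$ and $c_0\neq0$. For small $\epsilon$, the solution of \eqref{ODE} exists on $\R$ and does not vanish. As $\epsilon\to0$, $u(y_0+\cdot)$ converges locally uniformly to the solution in Lemma \ref{LayerLem} with $c=c_0$. For each $\delta>0$ there are $L$ and $c_1$ such that, for all small $\epsilon$,
\begin{equation}\label{Track}
|u(y)-u^\pm(c)|<\delta\ \text{ if } \pm(y-y_0)\ge L,\qquad \left||c|^{1/k}u(y)\mp i\right|<\delta\ \text{ if } \pm c\ge c_1.
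\end{equation}
For each fixed small $\epsilon$, the functions $|c|^{1/k}u$ and $|y|^{-\omega/\epsilon}V$ have limits as $y\to\pm\infty$, and
\begin{equation}\label{Symbol}
|u|\simeq\langle y\rangle^{-1/k},\quad |u^{(j)}|\le C_j\langle y\rangle^{-1/k-j},\quad |V'|\simeq\langle y\rangle^{\gamma-1},\quad |V^{(j)}|\le C_j\langle y\rangle^{\gamma-j}\quad (j\ge0).
\end{equation}
\end{prop}

\begin{proof}
On any bounded range of $c$, the assertions follow from the three preceding lemmas. For $c\ge1$, set $U:=c^{1/k}u$ and $\xi:=c^q/(q\epsilon)$, so that $d\xi=c^{1/k}dy$. Equation \eqref{ODE} becomes
\begin{equation}\label{UEq}
U_\xi=\omega-\epsilon-Z(U)-c^{-q}\left(Z(U)-\epsilon/k\right)U.
\end{equation}
We have $Z(i)=i$ and $DZ(i)=\diag(1/k,k)$. So any small disc about $i$ is forward invariant for $c\ge c_1$, provided $c_1$ is large and $\epsilon$ is small. By Lemma \ref{EquilLem}, we may arrange that $U$ lies in this disc at $c=c_1$. This proves global existence and \eqref{Track}, the case $c<0$ being symmetric.

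\par Now fix $\epsilon$ and let $U_\infty:=Z^{-1}(\omega-\epsilon)$. Recall that $c^{-q}=1/(q\epsilon\xi)$ and that $Z$ is strongly monotone in the disc. Differentiating \eqref{UEq} and using induction on $j$, we find that $X=\partial_\xi^j(U-U_\infty)$ satisfies $|X|_\xi\le-\alpha|X|+C\xi^{-1-j}$ for some $\alpha>0$ and all large $\xi$. Thus $X=O(\xi^{-1-j})$. This gives the bounds on $u$ and
$$
Z(u)=(\omega/\epsilon-1)y^{-1}+O(y^{-1-q}).
$$
The statements about $V$ now follow from \eqref{Profile}.
\end{proof}

With $V_\pm:=\lim_{y\to\pm\infty}|y|^{-\omega/\epsilon}V(y)$, the initial value of $v=e^{\omega s}V(y)$ is the spiral
\begin{equation}\label{Spiral}
v_0(x)=V_\pm|x|^{\gamma+i/\epsilon},\quad \pm x>0.
\end{equation}

\section{Instability}\label{InstSect}
We write perturbations of the profile in the form $V+V'w$, and set $d:=w_y+\zeta w$. In view of \eqref{Profile}, equation \eqref{SimEq} becomes
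\begin{equation}\label{Nonlin}
{\cal N}(w):=J(u+w_s+\omega w-cd)-(\partial_y+J(u))J(1+d)=0.
\end{equation}
By \eqref{DJ}, its linearization at $w=0$ is $M(w_s+[\omega]w-[u+c]d)=d_y$. Solutions of the form $e^{\lambda s}w(y)$ therefore satisfy
\begin{equation}\label{EVP}
{\cal L}_\lambda w:=w''+Gw'+\Theta w-\lambda Mw=0,\qquad \Theta:=[Mu']-M[u'+\epsilon].
\end{equation}
By \eqref{ODE}, $\Theta$ is a smooth function of $(u,c,\epsilon)$. It vanishes if $\epsilon=0$ and $u=u^\pm(c)$.

\par The coefficients in \eqref{EVP} are real $2\times2$ matrices, and from now on we let them act on $\C^2$. Let ${\cal S}$ be the space of smooth $w:\R\to\C^2$ such that each $w^{(j)}$, $j\ge0$, is $O(e^{-\varrho|y|^q})$ for some $\varrho>0$. We call $\lambda\in\C$ an {\it eigenvalue} if \eqref{EVP} has a nonzero solution in ${\cal S}$.

\begin{thm}\label{InstThm}
For each $\gamma>0$ there are $c_0\neq0$ and arbitrarily small $\epsilon>0$ for which \eqref{EVP} has an eigenvalue with $\re\lambda>0$.
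\end{thm}

\subsection{The dispersion relation}
Freeze the coefficients of \eqref{EVP} at $\epsilon=0$ and $u=u^+(c)$. By \eqref{Normal}, the resulting equation has a solution proportional to $e^{\nu y}$ when $\nu$ is a root of
\begin{equation}\label{Disp}
\Delta(\nu,\lambda,c):=(\nu^2+\beta_1\nu-\alpha_1\lambda)(\nu^2+\beta_2\nu-\alpha_2\lambda)+\kappa^2\nu^2.
\end{equation}
As $\lambda\to+\infty$, the four roots are asymptotic to $\pm\sqrt{\alpha_j\lambda}$, locally uniformly in $c$. They are then simple, because $\theta>0$ implies $\alpha_1\neq\alpha_2$. Set
$$
\eta:=\frac{\beta_1\beta_2}{\beta_1+\beta_2},\qquad \mathbb H:=\{\lambda\in\C:\re\lambda>0\}.
$$

\begin{lem}\label{StableLem}
Assume $(p-2)c\ge0$, or that $|c|$ is sufficiently large. For each $\lambda\in\mathbb H$, two roots of $\Delta$ lie strictly on each side of the line $\re\nu=-\eta$.
\end{lem}

\begin{proof}
By \eqref{Betas},
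$$
\beta_1\beta_2-\kappa^2=a^2(\tau-k)\left(\tau-1/k+p\theta\right).
$$
The last factor increases with $\tau$. It is negative for small $\tau$, positive for large $\tau$, and equal to $2(k-1)$ at $\tau=k$. Since $c$ has the sign of $\tau-k$, our hypothesis gives $\beta_1\beta_2\ge\kappa^2$. In particular, $\beta_1,\beta_2>0$.

\par The numbers $x_j:=\eta(\beta_j-\eta)=\eta\beta_j^2/(\beta_1+\beta_2)$ satisfy $(\sqrt{x_1}+\sqrt{x_2})^2=\beta_1\beta_2$. Hence $(x_1+r^2)(x_2+r^2)\ge\kappa^2r^2$ for all $r\in\R$. Suppose $\nu=-\eta+ir$ is a root, and let $(z_1,z_2)\neq0$ be a null vector of $T^{-1}(\nu^2I+\nu G-\lambda M)T$. The real part of the associated Hermitian product gives
$$
\re\lambda\,\sum_j\alpha_j|z_j|^2\le-\sum_j(x_j+r^2)|z_j|^2+2\kappa|r||z_1||z_2|\le0.
$$
So no root meets the line when $\lambda\in\mathbb H$. The roots can be counted by letting $\lambda\to+\infty$.
\end{proof}

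By \eqref{Betas}, the ratio $\eta/a$ equals $p/2$ at $c=0$. It tends to $1/2$ as $c\to-\infty$ and to $\infty$ as $c\to\infty$. We can therefore fix a compact interval ${\cal J}\subset\{(p-2)c\le0\}$, with $0$ as an endpoint, such that Lemma \ref{StableLem} applies outside the interior of ${\cal J}$ and
\begin{equation}\label{Opposite}
\eta-a\ \text{ has opposite signs at the two endpoints of } {\cal J}.
\end{equation}
Fix $\lambda_1>0$ so that for $c\in{\cal J}$ and real $\lambda\ge\lambda_1$ the roots are simple, with two on each side of the imaginary axis. Then for all $c\in\R$ and $\lambda\ge\lambda_1$, the roots split into a {\it lower pair} and an {\it upper pair}, the former having strictly smaller real parts. The next lemma is the source of the instability.

\begin{lem}\label{MonodromyLem}
There are $c_*$ in the interior of ${\cal J}$ and a loop $\Gamma\subset\mathbb H$ based at $\lambda_1$ such that the roots of $\Delta(\cdot,\lambda,c_*)$ are simple along $\Gamma$, and continuation along $\Gamma$ does not map the lower pair to itself.
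\end{lem}

\begin{proof}
1. We first claim that $\nu=-\zeta$ is a simple root at $\lambda=-i$, for every $c$. (This root corresponds to adding a constant to $v$.) By \eqref{Minv},
$$
\Delta=(N_1-N_2)^2-\theta N_1N_2+\kappa^2\nu^2,\qquad N_1:=\nu^2+pa\nu,\quad N_2:=\mu(\lambda-c\nu).
$$
Put $j:=ka+ib=\mu u$, and note that $\kappa^2=4b^2+\theta|j|^2$. Since $(u+c)\zeta=i$, at the point in question we have $N_1=-\zeta\bar j$ and $N_2=-\zeta j$. Thus $\Delta=\zeta^2(-4b^2-\theta|j|^2+\kappa^2)=0$. Moreover, with $N_1'=(k-1)a-2ib$,
$$
\zeta^{-1}\partial_\nu\Delta=4ib(N_1'+c\mu)+\theta(N_1'j-c\mu\bar j)-2\kappa^2.
$$
Taking real parts and using $c\mu=a(\tau-k)$, we obtain
$$
\re\left(\zeta^{-1}\partial_\nu\Delta\right)=8b^2+\theta\left(k(k-1)a^2+2b^2-k(\tau-k)a^2\right)-2\kappa^2=-k\theta a^2(1+\tau).
$$
This is nonzero precisely because $p\neq2$.

\par By the implicit function theorem, there are $\lambda_0\in\mathbb H$ near $-i$ and a simple root $\nu_0(c)$ of $\Delta(\cdot,\lambda_0,c)$ that is continuous in $c\in{\cal J}$ and uniformly close to $-\zeta$. By \eqref{Opposite}, we may assume that $\re\nu_0+\eta$ has opposite signs at the endpoints of ${\cal J}$.

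\par 2. Suppose the lemma is false. Then for each $c\in{\cal J}$, including the endpoints by Lemma \ref{StableLem}, every loop in $\mathbb H$ avoiding the finitely many zeros of the discriminant preserves the two pairs. Let $\Delta_-$ and $\Delta_+$ be the monic quadratic polynomials in $\nu$ whose roots are the lower and the upper pair. Their coefficients continue to single valued, locally bounded functions, and hence extend holomorphically to $\mathbb H$. The extensions satisfy $\Delta=\Delta_-\Delta_+$.

\par These coefficients are locally bounded in $\lambda$, uniformly in $c\in{\cal J}$, and they are continuous in $c$ for real $\lambda\ge\lambda_1$. By Vitali's theorem they are continuous in $c$ at $\lambda=\lambda_0$. The two sets
$$
\{c\in{\cal J}:\Delta_\pm(\nu_0(c),\lambda_0,c)=0\}
$$
are therefore closed. They cover ${\cal J}$, and they are disjoint as $\nu_0$ is simple. At the endpoints of ${\cal J}$, the roots of $\Delta_\pm$ are those with $\pm(\re\nu+\eta)>0$, by Lemma \ref{StableLem}. So each set contains an endpoint, which contradicts the connectedness of ${\cal J}$.
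\end{proof}

\subsection{Eigenvalues}
We begin with the behavior of \eqref{EVP} at $+\infty$; the situation at $-\infty$ is symmetric. Since $M=c^{1/k-1}DZ(U)$, in the variables of \eqref{UEq} the equation reads
\begin{equation}\label{FarField}
\frac{d}{d\xi}\binom{w}{w_\xi}=\left\{\begin{pmatrix}0&I\\0&-DZ(U)\end{pmatrix}+c^{-q}({\cal B}_0+\lambda{\cal B}_1)\right\}\binom{w}{w_\xi}.
\end{equation}
The real matrices ${\cal B}_0,{\cal B}_1$ are bounded for large $c$, uniformly in $\epsilon$. Let ${\cal A}_*$ be the first matrix in braces evaluated at $U=i$. Its eigenvalues are $0,0,-k,-1/k$.

\par We recall the roughness of exponential dichotomies \cite{Coppel}. Suppose the matrix of a linear system on a half line is uniformly close enough to a constant matrix with no eigenvalue of real part $-\varrho$. Then the solutions that are $O(e^{-\varrho\xi})$ have initial values forming a subspace close to the corresponding spectral subspace. The inhomogeneous system also has a solution of this size whenever its right hand side is $O(e^{-\varrho\xi})$. These solutions are given by a Neumann series, so they depend holomorphically on holomorphic parameters.

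\begin{lem}\label{FredholmLem}
Let $\epsilon$ be small and $\lambda\in\C$. The solutions of \eqref{EVP} that decay like members of ${\cal S}$ at $+\infty$ form a plane, and likewise at $-\infty$. If $\lambda$ is not an eigenvalue, then ${\cal L}_\lambda:{\cal S}\to{\cal S}$ is bijective.
\end{lem}

\begin{proof}
As $\xi\to\infty$, the matrix in \eqref{FarField} converges to a matrix with a double eigenvalue $0$ and two negative eigenvalues. The statement above thus applies far out for every small $\varrho>0$, and the resulting plane does not depend on $\varrho$. Derivatives are estimated using the equation and \eqref{Symbol}. If $\lambda$ is not an eigenvalue, the two planes are complementary. We may then solve the inhomogeneous equation on each half line and match the solutions at $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{InstThm}]
1. For real $\lambda\ge\lambda_1$, let $-\Sigma(\lambda,c)$ be the sum of the lower pair of roots. Take $c_*$ and $\Gamma$ from Lemma \ref{MonodromyLem}. Choose $c^*>c_*$ in the interior of ${\cal J}$ so that the conclusion of that lemma holds, with the same loop, for all $c\in[c_*,c^*]$. We will compare the two profiles with $c_0=c_*$ and $c_0=c^*$.

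\par For real $\lambda$ and real solutions of \eqref{EVP}, the form ${\cal Q}:=Pw'\cdot w$ satisfies
$$
{\cal Q}'=Pw'\cdot w'+\lambda PMw\cdot w-P(Gw'+\Theta w)\cdot w.
$$
As $PM$ is positive definite, we can fix a compact interval $I\subset[\lambda_1,\infty)$ of positive length and $\alpha>0$ such that
\begin{equation}\label{Cone}
{\cal Q}'\ge\alpha(|w|^2+|w'|^2)
\end{equation}
whenever $\lambda\in I$, $\epsilon$ is small, $c$ is near $c_0$, and $u$ is near the closure of the orbit in Lemma \ref{LayerLem}. We also take $I$ so far out that, at $c=\pm c_0$, the two pairs of roots are separated by the imaginary axis. Move the base point of $\Gamma$ along the real axis into $I$. Let ${\cal D}\subset\mathbb H$ be an open disc, centered on the real axis, that contains $\Gamma\cup I$.

\par Next we fix $c_1$ so large that, for $c\ge c_1$, $\lambda\in{\cal D}$ and small $\epsilon$, the matrix in \eqref{FarField} is very close to ${\cal A}_*$. This is possible by \eqref{Track}. The plane of solutions decaying at $+\infty$ then has a basis that is holomorphic in $\lambda\in{\cal D}$ and real for real $\lambda$. Its values $(w,w_\xi)$ at $c=c_1$ are close to a fixed basis of the stable subspace of ${\cal A}_*$.

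\par Let $W^+(y,\lambda)\in\bigwedge^2\C^4$ be the wedge product of the two basis vectors $(w,w')$. Define $W^-$ in the same way at $-\infty$, and set
$$
E_\epsilon(\lambda):=W^-(y_0,\lambda)\wedge W^+(y_0,\lambda)\in\textstyle\bigwedge^4\C^4=\C.
$$
This Evans function is holomorphic in ${\cal D}$ and real on the real axis, and its zeros are eigenvalues. The norms $|W^\pm(\pm c_1/\epsilon,\lambda)|$ are bounded above and below, and the coefficients of \eqref{EVP} are bounded for $|c|\le c_1$, all uniformly in $\epsilon$. Therefore
\begin{equation}\label{EUpper}
\epsilon\log|E_\epsilon|\le C\quad\text{in } {\cal D}.
\end{equation}

\par 2. We claim that for $\lambda\in I$
\begin{equation}\label{ELimit}
\lim_{\epsilon\to0}\epsilon\log|E_\epsilon(\lambda)|=\int_{c_0}^{c_1}\Sigma(\lambda,c)\,dc+\int_{-c_0}^{c_1}\Sigma(\lambda,c)\,dc.
\end{equation}
Consider the linear flow induced on $\bigwedge^2\R^4$, in the direction of decreasing $y$, by the equation frozen at $u^+(c)$. Its generator has the simple eigenvalue $\Sigma(\lambda,c)$, and all its other eigenvalues have smaller real part. On the associated projective space, the spectral plane of the lower pair is thus a sink. Its basin contains every plane transversal to the spectral plane of the upper pair.

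\par At $c=c_1$, the frozen matrix is also close to ${\cal A}_*$ in the variables of \eqref{FarField}, by Lemma \ref{EquilLem}. So its upper plane is close to $\ker{\cal A}_*$. Consequently, the planes $W^+(c_1/\epsilon,\lambda)$ lie in a compact subset of the basin that does not depend on $\epsilon$.

\par Let $\delta>0$. By \eqref{Track} and Lemma \ref{Tikhonov}, there is $L$ such that for all small $\epsilon$ and $y_0+L\le y\le c_1/\epsilon-L$, the coefficients of \eqref{EVP} are within $\delta$ of the frozen ones and the plane $W^+$ is within $\delta$ of the lower plane. On this interval $(\log|W^+|)'=-\Sigma(\lambda,\epsilon y)+O(\delta)$. On the two remaining intervals of length $L$, this derivative is bounded. It follows that $\epsilon\log|W^+(y_0,\lambda)|$ tends to the first integral in \eqref{ELimit}. By reflection, $\epsilon\log|W^-(y_0,\lambda)|$ tends to the second.

\par It remains to check that the planes $W^\pm(y_0,\lambda)$ are transversal uniformly in $\epsilon$. Solutions of the equation frozen at $u^+(c_0)$ that start in the lower plane decay as $y\to\infty$. By \eqref{Cone}, ${\cal Q}$ is negative definite on that plane. So ${\cal Q}\le0$ on the plane $W^+(y_0+L,\lambda)$ if $\delta$ is small and $L\ge1$ is large. Integrating \eqref{Cone} over $[y_0,y_0+L]$ gives ${\cal Q}\le-\alpha'(|w|^2+|w'|^2)$ on $W^+(y_0,\lambda)$, with $\alpha'>0$ independent of $\epsilon$. In the same way, ${\cal Q}\ge\alpha'(|w|^2+|w'|^2)$ on $W^-(y_0,\lambda)$. Thus $|E_\epsilon|\simeq|W^-||W^+|$ at $y_0$, and \eqref{ELimit} follows.

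\par 3. Suppose that for both choices of $c_0$ and all small $\epsilon$, $E_\epsilon$ has no zero in ${\cal D}$. Choose the sign and branch of $\epsilon\log(\pm E_\epsilon)$ so that it is real on the real axis. By \eqref{EUpper}, \eqref{ELimit} and Montel's theorem, the right hand side of \eqref{ELimit} extends holomorphically from $I$ to ${\cal D}$. Subtracting the results for $c_0=c_*$ and $c_0=c^*$, we find that the same is true of
$$
\int_{c_*}^{c^*}\left(\Sigma(\lambda,c)-\Sigma(\lambda,-c)\right)dc.
$$
Lemma \ref{StableLem} applies at $-c$, so the integral of $\Sigma(\lambda,-c)$ is holomorphic in $\mathbb H$. Hence $\int_{c_*}^{c^*}\Sigma(\lambda,c)\,dc$ extends holomorphically to ${\cal D}$, and it is unchanged by continuation along $\Gamma$.

\par However, this continuation can be performed under the integral sign. For each $c\in[c_*,c^*]$ it replaces the lower pair by a different pair of roots, and so it strictly decreases $\re\Sigma(\lambda,c)$. This is a contradiction.
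\end{proof}

\section{Nonuniqueness}\label{NUSect}
We need three facts from \cite{Hynd} (Proposition 3.1 and Corollary 5.1, Lemma 2.2, and Theorem 2.7). First, \eqref{IVP} has a weak solution for each $\bg\in W^{1,p}_0(\Omega;\R^m)$. Second, every weak solution satisfies
\begin{equation}\label{Energy}
\int_0^t\int_\Omega|\bv_t|^pdxdt'+\frac1p\int_\Omega|D\bv(x,t)|^pdx=\frac1p\int_\Omega|D\bg|^pdx,\quad t\ge0.
\end{equation}
In particular, it is continuous in time with values in $W^{1,p}_0(\Omega;\R^m)$. Third, if $\bg^j\rightharpoonup\bg$ in $W^{1,p}_0(\Omega;\R^m)$, then any corresponding weak solutions have a subsequence that converges in $C([0,T];L^p(\Omega;\R^m))$, for each $T$, to a weak solution of \eqref{IVP}.

\par Fix $\gamma\ge\max\{q,K+1\}$ and an unstable profile $V$ from Theorem \ref{InstThm}. By \eqref{Symbol},
$$
C_0:=\frac{1+\sup_y|\omega-\epsilon-c\zeta|}{q\epsilon}<\infty.
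$$

\subsection{Approximate solutions}
\begin{prop}\label{ApproxProp}
For each $R_0>0$ there are $\sigma,t_1>0$, $R\ge\sigma+R_0$, and smooth mappings $v=v^A:\R\times(0,t_1]\to\C$, $A\in[0,1]$, such that $v^A(\cdot,t)\to v_0$ in $C^K_{\rm loc}(\R)$ as $t\to0$ and
\begin{gather}
|v_x|\simeq(t^{1/q}+|x|)^{\gamma-1},\qquad |v_t|\simeq(t^{1/q}+|x|)^{\gamma-q},\label{AppSize}\\
|v_{xt}|\le\frac{C_0}t|v_x|,\qquad |J(v_t)-J(v_x)_x|\le Ct^R|v_t|^{p-1}.\label{AppErr}
\end{gather}
Moreover, there are a bounded open interval $I_0$, times $t^j\to0$ and $\alpha>0$ such that
\begin{equation}\label{AppSep}
|v^A_x-v^{A'}_x|\ge\alpha|A-A'|\,t^\sigma|v^A_x|\quad\text{for } t=t^j,\ x\in t^{1/q}I_0,
\end{equation}
whenever $A\neq A'$ and $j$ is large, depending on $A$ and $A'$.
\end{prop}

\begin{proof}
1. We select an eigenvalue $\lambda\in\mathbb H$ and $N\in\N$ such that $\sigma:=\re\lambda/(q\epsilon)$ satisfies $N\sigma\ge R_0$, and such that no $\lambda_{jl}:=j\lambda+l\bar\lambda$ with $2\le j+l\le N$ is an eigenvalue. If the real parts of the eigenvalues are unbounded above, we take $N=1$ and $\re\lambda$ large. Otherwise, we take $\re\lambda$ larger than half of their supremum, and then $N$ large. Put $R:=(N+1)\sigma$.

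\par Let $w_{10}\in{\cal S}$ be an eigenfunction and $w_{01}:=\overline{w_{10}}$. We look for
$$
w^A(y,s)=\sum_{1\le j+l\le N}A^{j+l}e^{\lambda_{jl}s}w_{jl}(y).
$$
Expand ${\cal N}$ in \eqref{Nonlin} to order $N$ in $(w,w_s,w_y,w_{yy})$. By \eqref{Symbol}, the coefficients and their derivatives grow at most polynomially in $y$. Collecting powers of $Ae^{\lambda s}$ and $Ae^{\bar\lambda s}$ leads to equations ${\cal L}_{\lambda_{jl}}w_{jl}=f_{jl}$, where $f_{jl}\in{\cal S}$ is determined by terms of lower order. Lemma \ref{FredholmLem} provides unique solutions $w_{jl}\in{\cal S}$. By uniqueness $w_{lj}=\overline{w_{jl}}$, so $w^A$ takes values in $\R^2$, which we again identify with $\C$.

\par For $s\le0$, $w^A$ and each of its derivatives are $O(t^\sigma\langle y\rangle^{-l})$ for every $l$. Taylor's theorem then gives ${\cal N}(w^A)=O(t^R\langle y\rangle^{-l})$ for small $t$.

\par 2. Define $v^A:=e^{\omega s}(V+V'w^A)$. Then
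$$
v_x=e^{(\omega-\epsilon)s}V'(1+d),\qquad v_t=e^{(\omega-q\epsilon)s}V'(u+w_s+\omega w-cd),
$$
$$
\frac{v_{xt}}{v_x}=\frac1{q\epsilon t}\left(\omega-\epsilon-c\zeta+\frac{d_s-cd_y}{1+d}\right),\qquad J(v_t)-J(v_x)_x=J\left(e^{(\omega-q\epsilon)s}V'\right){\cal N}(w).
$$
With \eqref{Symbol}, these formulae give \eqref{AppSize} and \eqref{AppErr} for small $t$. Also by \eqref{Symbol}, $v^A(\cdot,t)$ is bounded in $C^{K+1}_{\rm loc}(\R)$. It converges pointwise to the spiral \eqref{Spiral}, and hence in $C^K_{\rm loc}(\R)$.

\par Finally, $d_{10}:=w_{10}'+[\zeta]w_{10}$ is not identically zero, as otherwise the decaying function $[V']w_{10}$ would be constant. After multiplying the eigenfunction by a scalar at the outset, we may assume that $|\re d_{10}|$ is bounded below on some interval. Choose $s_j\to-\infty$ with $e^{\lambda s_j}>0$. At these times
$$
d^A-d^{A'}=2(A-A')e^{\lambda s_j}\re d_{10}+O(t^{2\sigma}),
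$$
which proves \eqref{AppSep}.
\end{proof}

\subsection{Relative energy}
For vectors or matrices $Q,Q_0$ and $X\ge0$, define
$$
B(Q,Q_0):=\tfrac1p|Q|^p-\tfrac1p|Q_0|^p-J(Q_0)\cdot(Q-Q_0),\qquad \Psi(X):=(1+X)^{p-2}X^2,
$$
and $\Psi_1(X):=(1+X)^{p-2}X$. If $Q_0\neq0$ and $X=|Q-Q_0|/|Q_0|$, then
\begin{equation}\label{Bregman}
\begin{cases}
B(Q,Q_0)\simeq B(Q_0,Q)\simeq(J(Q)-J(Q_0))\cdot(Q-Q_0)\simeq|Q_0|^p\Psi(X)\\
|J(Q)-J(Q_0)|\le C|Q_0|^{p-1}\Psi_1(X)\\
|Q_0|\,|J(Q)-J(Q_0)-DJ(Q_0)(Q-Q_0)|\le C_pB(Q,Q_0).
\end{cases}
\end{equation}
These standard estimates follow by scaling to $|Q_0|=1$ and considering small and large $X$; the constants depend only on $p$. With $l:=\max\{1,1/k\}$, we also have
\begin{equation}\label{Young}
\Psi_1(X)Y\le\delta\Psi(Y)+\delta^{-l}\Psi(X),\quad 0<\delta\le1.
\end{equation}
Indeed, either $Y\le\delta^{-l}X$ or else $\Psi_1(X)\le\delta\Psi_1(Y)$.

\par In the next lemma $B_r$ is the ball of radius $r$ about the origin. We write $\bar\bv(x,t):=v^A(x_1,t)$, regarded as a mapping into $\R^2\subset\R^m$.

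\begin{lem}\label{StabLem}
Assume $B_{3r}\subset\Omega$ and $2R\ge C_pC_0+1$. For each $E_0$ there are $t_2,C>0$ with the following property. Let $0<t_0<t_2$, and let $\bv$ be any weak solution starting at time $t_0$ with $\int_\Omega|D\bv(x,t_0)|^pdx\le E_0$ and $\bv(\cdot,t_0)=\bar\bv(\cdot,t_0)$ in $B_{3r}$. Then
\begin{equation}\label{Close}
\int_{B_r}B(D\bv(x,t),D\bar\bv(x,t))\,dx\le Ct^{2R},\quad t_0\le t\le t_2.
\end{equation}
\end{lem}

\begin{proof}
1. Let $\chi\in C^\infty_c(\Omega)$ be nonnegative. By convexity and the equation, for almost every $t$ and all $t'$,
$$
\frac1p\int_\Omega\chi\left(|D\bv(t')|^p-|D\bv(t)|^p\right)dx\ge-\int_\Omega\left(\chi J(\bv_t(t))+J(D\bv(t))D\chi\right)\cdot(\bv(t')-\bv(t))\,dx.
$$
Forming forward and backward difference quotients, we obtain
$$
\partial_t\left(\tfrac1p|D\bv|^p\right)+|\bv_t|^p=\Div\left(J(D\bv)^t\bv_t\right)
$$
in the sense of distributions. Now set
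$$
e:=B(D\bv,D\bar\bv),\quad {\cal F}:=(J(\bv_t)-J(\bar\bv_t))\cdot(\bv_t-\bar\bv_t),\quad S:=J(D\bv)-J(D\bar\bv).
$$
As $\bar\bv$ is smooth and $D\bar\bv\neq0$, the product rule gives
\begin{align}\label{RelId}
e_t+{\cal F}&=\Div\left(S^t(\bv_t-\bar\bv_t)\right)+D\bar\bv_t\cdot\left(S-DJ(D\bar\bv)(D\bv-D\bar\bv)\right)\nonumber\\
&\quad-\left(J(\bar\bv_t)-\Div J(D\bar\bv)\right)\cdot(\bv_t-\bar\bv_t).
\end{align}

\par 2. Let $X:=|D\bv-D\bar\bv|/|D\bar\bv|$ and $Y:=|\bv_t-\bar\bv_t|/|\bar\bv_t|$, so that $e\simeq|D\bar\bv|^p\Psi(X)$ and ${\cal F}\simeq|\bar\bv_t|^p\Psi(Y)$. By \eqref{AppErr} and \eqref{Bregman}, the second term on the right of \eqref{RelId} is at most $C_pC_0e/t$. By \eqref{AppErr} and \eqref{Young}, the third is at most
$$
C|\bar\bv_t|^p\Psi_1(t^R)Y\le\tfrac12{\cal F}+Ct^{2R}.
$$
To estimate the flux, note that $\rho:=|\bar\bv_t|/|D\bar\bv|$ satisfies $C^{-1}\le\rho\le Ct^{-1/p}$, by \eqref{AppSize}. Fix $\vartheta>0$ with $2\vartheta(1+l)+1/p<1$, and apply \eqref{Young} with $\delta$ a small multiple of $t^{2\vartheta}$. For small $t$ we get
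\begin{equation}\label{Flux}
t^{-2\vartheta}|S||\bv_t-\bar\bv_t|\le Ct^{-2\vartheta}\rho|D\bar\bv|^p\Psi_1(X)Y\le\tfrac12{\cal F}+Ct^{-2\vartheta(1+l)-1/p}e\le\tfrac12{\cal F}+\frac et.
\end{equation}

\par 3. Choose $\chi_0\in C_c^\infty(B_{3r})$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_{2r}$. Define the shrinking weight
$$
\chi:=\chi_0\exp\left(-t^{-2\vartheta}h^+\right),\qquad h:=|x|-2r+t^\vartheta.
$$
For small $t$, $\chi=1$ on $B_r$. Where $h\le t^\vartheta/2$, we have $\chi_0=1$, $\chi_t\le0$ and $|D\chi|\le t^{-2\vartheta}\chi$. Elsewhere,
$$
|\chi_t|+|D\chi|\le Ct^{-1-2\vartheta}\exp\left(-t^{-\vartheta}/2\right)\le Ct^{2R}.
$$
We multiply \eqref{RelId} by $\chi$ and integrate, using \eqref{Flux} in the first region, and \eqref{Energy} with H\"older's inequality in the second. The continuous function ${\cal E}(t):=\int_\Omega\chi e\,dx$ then satisfies
$$
{\cal E}'\le\frac{C_pC_0+1}{t}\,{\cal E}+Ct^{2R}\left(1+\|\bv_t(\cdot,t)\|_{L^p(\Omega)}\right),\qquad {\cal E}(t_0)=0.
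$$
Hence $(t^{-2R}{\cal E})'\le C(1+\|\bv_t\|_{L^p(\Omega)})$, and \eqref{Close} follows from \eqref{Energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
1. Apply Proposition \ref{ApproxProp} with $2R_0=C_pC_0+1+p\gamma$. After a translation, we may assume $B_{4r}\subset\Omega$ and $\bh=\bzero$ in $B_{4r}$. Choose $\chi_1\in C^\infty_c(B_{4r})$ with $\chi_1=1$ on $B_{3r}$, and set
$$
\bg:=\bh+\chi_1v_0(x_1),\qquad \bg^{A,t_0}:=\bh+\chi_1v^A(x_1,t_0).
$$
By homogeneity, we may multiply $v_0$ and all the $v^A$ by a small positive constant. Thus $\bg$ is as close to $\bh$ in $C^K$ as we wish. For each $A$, $\bg^{A,t_0}\to\bg$ in $C^K$ as $t_0\to0$.

\par Let $\bv^{A,t_0}$ be {\it any} weak solution with initial mapping $\bg^{A,t_0}$. By compactness, these converge along a sequence $t_0\to0$ to a weak solution $\bv^A$ of \eqref{IVP}. For each $t>0$, $\bv^{A,t_0}(\cdot,t-t_0)$ then converges to $\bv^A(\cdot,t)$ weakly in $W^{1,p}_0(\Omega;\R^m)$. Lemma \ref{StabLem} applies to these translated solutions, and $B$ is convex in its first argument. Therefore \eqref{Close} holds for $\bv^A$ and $\bar\bv^A:=v^A(x_1,t)$ when $0<t\le t_2$.

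\par 2. Let $A\neq A'$, $t=t^j$ and $\Omega_j:=\{x\in B_r:x_1\in t^{1/q}I_0\}$. We have $|\Omega_j|\simeq t^{1/q}$, and $|D\bar\bv^A|\simeq t^{(\gamma-1)/q}$ on $\Omega_j$. With $X^A:=|D\bv^A-D\bar\bv^A|/|D\bar\bv^A|$, estimate \eqref{Close} gives
$$
\frac1{|\Omega_j|}\int_{\Omega_j}\left(\Psi(X^A)+\Psi(X^{A'})\right)dx\le Ct^{2R-(1+p(\gamma-1))/q}=o(t^{2\sigma}).
$$
If $\bv^A(\cdot,t^j)=\bv^{A'}(\cdot,t^j)$, then \eqref{AppSep} bounds $X^A+X^{A'}$ below on $\Omega_j$ by a fixed multiple of $t^\sigma$. The left hand side is then at least a fixed multiple of $t^{2\sigma}$. This is impossible for large $j$, which proves $(i)$.

\par 3. Given a rule as in $(ii)$, use it to choose the solutions $\bv^{A,t_0}$. If the rule were continuous at $\bg$, each $\bv^A$ would coincide on $\Omega\times(0,T)$ with the solution assigned to $\bg$. This contradicts step 2.
\end{proof}

\begin{rem}
Let $n=1$ and $\bw:=J(\bv_x)$. Then $\bv_x=|\bw|^{q-2}\bw$ and $\bv_t=|\bw_x|^{q-2}\bw_x$. So $\bw$ is a finite energy weak solution of Trudinger's system
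$$
\left(|\bw|^{q-2}\bw\right)_t=\left(|\bw_x|^{q-2}\bw_x\right)_x
$$
with Neumann boundary conditions. By Theorem \ref{MainThm}, uniqueness also fails for this problem whenever $m\ge2$ and $q\neq2$.
\end{rem}

\section{Large time asymptotics}\label{LongSect}
In this section $m\ge1$ and $p\in(1,\infty)$ are arbitrary. Recall that $\phi\in C^1(\Omega)$ is positive and $-\Div J(D\phi)=\Lambda\phi^{p-1}$. Set $L:=D\phi/\phi$ and
$$
\Phi(\bu):=\int_\Omega\left(|D\bu|^p-\Lambda|\bu|^p\right)dx.
$$
We will show that the integral of every smooth $p$-homogeneous function of $e^{\Upsilon t}\bv$ has finite variation in time. The first inequality below is the vectorial form of Picone's identity \cite{AH}. The second is a version of it for first variations.

\begin{lem}\label{PiconeLem}
Assume $\Xi:\R^m\to\R^m$ is positively homogeneous of degree one and smooth away from the origin. For all $\bu\in W^{1,p}_0(\Omega;\R^m)$,
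\begin{equation}\label{Picone}
p\int_\Omega B(D\bu,\bu\otimes L)\,dx\le\Phi(\bu)
\end{equation}
and
\begin{equation}\label{Picone2}
\left|\int_\Omega\left(J(D\bu)\cdot D(\Xi(\bu))-\Lambda J(\bu)\cdot\Xi(\bu)\right)dx\right|\le C\Phi(\bu).
\end{equation}
\end{lem}

\begin{proof}
First let $\bu\in C^\infty_c(\Omega;\R^m)$. If $h\in C^1(\R^m)$ is positively homogeneous of degree $p$, testing the equation for $\phi$ with $h(\bu)/\phi^{p-1}$ gives
\begin{equation}\label{Null}
\int_\Omega\left(J(L)\cdot D(h(\bu))-(p-1)|L|^ph(\bu)\right)dx=\Lambda\int_\Omega h(\bu)\,dx.
\end{equation}
The choice $h(z)=|z|^p$ yields \eqref{Picone} with equality.

\par Now take $h(z):=J(z)\cdot\Xi(z)$. At a point where $\bu\neq\bzero$, consider the function $F(Q):=J(Q)\cdot(D\Xi(\bu)Q)$ of the matrix $Q$, and let $Q_0:=\bu\otimes L$. This function is $p$-homogeneous and smooth away from $0$, with bounds independent of $\bu$. As in \eqref{Bregman},
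$$
|F(Q)-F(Q_0)-DF(Q_0)\cdot(Q-Q_0)|\le CB(Q,Q_0).
$$
Since $D\Xi(\bu)Q_0=\Xi(\bu)\otimes L$, we have $F(Q_0)=|L|^ph(\bu)$ and
$$
DF(Q_0)=\left(DJ(\bu)\Xi(\bu)+D\Xi(\bu)^tJ(\bu)\right)\otimes J(L)=Dh(\bu)\otimes J(L).
$$
So $F(Q_0)+DF(Q_0)\cdot(D\bu-Q_0)$ is the integrand on the left of \eqref{Null}. On $\{\bu=\bzero\}$, all integrands vanish almost everywhere. Hence \eqref{Picone2} follows from \eqref{Null} and \eqref{Picone}.

\par For general $\bu$ we approximate by $\bu^j\in C_c^\infty(\Omega;\R^m)$. We use Fatou's lemma in \eqref{Picone}, and the weak convergence $\Xi(\bu^j)\rightharpoonup\Xi(\bu)$ in $W^{1,p}_0(\Omega;\R^m)$ in \eqref{Picone2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LimitThm}]
1. Set $\bu:=e^{\Upsilon t}\bv$ and $\bw:=-\Upsilon^{-1}e^{\Upsilon t}\bv_t$. Then
\begin{equation}\label{Rescaled}
\bu_t=\Upsilon(\bu-\bw),\qquad -\Div J(D\bu)=\Lambda J(\bw).
\end{equation}
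Let $E(t):=\int_\Omega|D\bu|^pdx$. By \eqref{Energy}, $E'=p\Upsilon(E-\Lambda\int_\Omega|\bw|^pdx)$, and by \eqref{Rescaled}, $E=\Lambda\int_\Omega J(\bw)\cdot\bu\,dx$. Combining these identities gives
$$
E'=-q\Upsilon\,{\cal G},\qquad {\cal G}(t):=p\Lambda\int_\Omega B(\bu,\bw)\,dx+\Phi(\bu).
$$
Both terms in ${\cal G}$ are nonnegative. So $E$ converges as $t\to\infty$, and ${\cal G}\in L^1(0,\infty)$.

\par 2. Let $H:\R^m\to\R$ be positively homogeneous of degree $p$ and smooth away from the origin. The field $\Xi(z):=DJ(z)^{-1}DH(z)$, with $\Xi(0):=0$, is as in Lemma \ref{PiconeLem}. For almost every $t$,
$$
\frac d{dt}\int_\Omega H(\bu)\,dx=-\Upsilon\int_{\{\bu\neq\bzero\}}\Xi(\bu)\cdot DJ(\bu)(\bw-\bu)\,dx.
$$
By \eqref{Bregman}, replacing $DJ(\bu)(\bw-\bu)$ with $J(\bw)-J(\bu)$ produces an error of at most $C\int_\Omega B(\bu,\bw)\,dx$. By \eqref{Rescaled} and \eqref{Picone2},
$$
\left|\int_\Omega\Xi(\bu)\cdot(J(\bw)-J(\bu))\,dx\right|\le C\Phi(\bu).
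$$
Therefore $\left|\frac d{dt}\int_\Omega H(\bu)\,dx\right|\le C{\cal G}$, and $\int_\Omega H(\bu)\,dx$ converges as $t\to\infty$.

\par 3. Taking $H(z)=|z|^p$ shows that $\Phi(\bu(\cdot,t))$ converges. As it is integrable in time, its limit is $0$. Any sequence $t_j\to\infty$ has a subsequence along which $\bu(\cdot,t_j)$ converges to some $\bu_\infty$, weakly in $W^{1,p}_0(\Omega;\R^m)$ and strongly in $L^p(\Omega;\R^m)$. Then $\Phi(\bu_\infty)=0$. So $E(t_j)\to\int_\Omega|D\bu_\infty|^pdx$, and the convergence is strong in $W^{1,p}_0(\Omega;\R^m)$.

\par By \eqref{Picone}, $D(\bu_\infty/\phi)=0$, and thus $\bu_\infty=z\phi$ for some $z\in\R^m$. Finally, step 2 applied to the components of $z\mapsto|z|^{p-1}z$ gives
$$
|z|^{p-1}z\int_\Omega\phi^pdx=\lim_{t\to\infty}\int_\Omega|\bu(x,t)|^{p-1}\bu(x,t)\,dx.
$$
Hence $z$ does not depend on the sequence, and the full limit exists.
\end{proof}

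\end{document}
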